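# Summary Automata for Disjunctive Timed Networks: A Proof by Parking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disjunctive timed network (DTN), any number of copies of a timed automaton run together, and a transition may require that some other copy occupies a given location. André, Eichler, Jacobs and Karra proved that, if these guard locations carry no invariants, a single *summary automaton* describes all local behaviors of the network. We derive their theorem from one observation: a finite computation remains valid when every process is stopped at its last visit to a guard location, and those that never visit one are removed. The proof uses no induction and no ordering of locations. It covers finite and infinite computations, any number of observed processes, and reachability times that are infima rather than minima. We then show that, for $k$ guard locations, $k+1$ rounds of analysis of a single timed automaton yield all minimal reachability times.

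## 1 Introduction

Parameterized verification asks whether a system is correct for every number of processes. For DTNs without invariants on guard locations, the Summary Automaton Theorem [3, Theorem 2] removes this quantifier. Replace each test "another process is in $\gamma$" by the test "enough time has passed for the network to reach $\gamma$". Then $i$ independent copies of the resulting timed automaton (TA) behave exactly like $i$ processes in a network of unbounded size.

The substantial direction turns a computation of the summary automaton into one of the network, and so must supply processes that occupy the guard locations. In [3], these locations are first sorted by minimal reachability time, with a rule for ties. An induction along this order then builds, one process at a time, a single computation that is time-optimal for all of them simultaneously.

It would be easier to pick, for each guard location separately, any computation that reaches it early enough, and to run these side by side. The obstacle is that they share the passage of time, and one of them may block it.

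**Motivating Example: A Helper That Blocks Time.** Consider the automaton below, with one clock $x$ and initial location $\hat q$. Its only invariant is $x\le 1$ on $s$.

| Transition | Clock guard | Location guard | Reset |
|---|---|---|---|
| $\hat q\to a$ | $x>1$ | | |
| $a\to s$ | | | $x$ |
| $\hat q\to w$ | | $a$ | $x$ |
| $w\to b$ | $x\ge 2$ | | |
| $\hat q\to f$ | | $b$ | |

Two processes can reach $b$ as follows. At time 2, the first enters $a$ and then the second enters $w$. At time 3 the first enters $s$, and at time 4 the second enters $b$. This computation cannot help a third process to enter $f$ at time 10, because the process in $s$ stops time at 4. If we leave that process in $a$ instead, nobody misses its last step, and time can pass forever. We show that this repair always works.

**Contributions.**

1. We prove the Summary Automaton Theorem from this repair alone (Lemma 1 and Theorem 1). The order on locations, the induction and the simultaneously optimal computation all disappear. So does the assumption that minimal times are attained, whose removal is asserted without proof in [3, Remark 1].
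2. We compute the summary automaton by a plain iteration (Theorem 2). This replaces the specialized zone graph of [3], its time bound, and its soundness and completeness proofs.

Theorem 1 uses no outside result. Theorem 2 uses only the decidability of location reachability in a single TA.

**Related work.** The closest work is [3], to which the theorem and the summary automaton are due; our proof of the easy inclusion is essentially theirs. Keeping a process in a location in order to enable guards is the *flooding* technique of Emerson and Kahlon [8], which Spalazzi and Spegni [9] used to obtain cutoffs for DTNs. Flooding dedicates a process to the *first* arrival at each location. Parking is a variant that stops the existing processes at their *last* useful position, and so only deletes steps. Running computations side by side on disjoint groups of processes is standard, see e.g. [2, Lemma 1].

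André, Jacobs, Karra and Sankur [4] allow invariants on all locations. They use a region construction, and their result concerns finite local traces. DTNs with timing parameters are studied in [5]. For a single TA, minimal reachability times were computed by Courcoubetis and Yannakakis [7].

**Outline.** Section 2 fixes the model. Section 3 proves the theorem, Section 4 makes it effective, and Section 5 concludes.

## 2 Preliminaries

We use the model of [3], writing absolute times instead of delays.

**Guarded Timed Automaton (gTA).** A *clock constraint* is a conjunction of atoms $x\sim c$ and $x\sim y+c$, where $x,y$ are clocks, $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. A gTA $A=(Q,\hat q,C,\mathcal T,\mathit{Inv})$ has finite sets of locations $Q$, clocks $C$ and transitions $\mathcal T$, an initial location $\hat q$, and a clock constraint $\mathit{Inv}(q)$ for each location.

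A transition $\tau=(q,g,r,\gamma,q')$ leads from $q$ to $q'$. It has a clock constraint $g$, a set $r\subseteq C$ of clocks to reset, and a *location guard* $\gamma\in Q\cup\{\top\}$. Every location has a *stuttering* transition $(q,\top,\emptyset,\top,q)$. We assume that the zero valuation satisfies $\mathit{Inv}(\hat q)$, as otherwise no step is possible.

The locations that occur as location guards are the *guard locations*, and $k$ denotes their number. A TA is a gTA with $k=0$. We write $A\in\mathcal A_\top$ if $\mathit{Inv}(\gamma)=\top$ for every guard location $\gamma$. Other locations may have arbitrary invariants.

**Network of TAs.** The network $A^n$ consists of $n$ *processes*, each a copy of $A$ with its own clocks. At time 0 all are in $\hat q$ with all clocks zero. A *step* $(d,p,\tau)$, with $\tau=(q,g,r,\gamma,q')$, lets all clocks advance until time $d$, then moves process $p$ to $q'$ and resets its clocks in $r$. A *computation* is a finite or infinite sequence of steps with non-decreasing times such that:

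- **(C)** at each step, $p$ is in $q$ and its clocks satisfy $g$ just before it moves;
- **(I)** every process satisfies the invariant of its current location throughout each delay and after each move;
- **(W)** at each step with $\gamma\ne\top$, some process other than $p$ is in $\gamma$.

A step with $\gamma\neq\top$ *tests* $\gamma$, and a process as in (W) is a *witness* for it. Whether a process satisfies (C) and (I) depends only on its own steps and on how long it has to wait after them.

The *duration* $\delta(\pi)$ of a finite computation $\pi$ is the time of its last step, or 0 if it has none. We say that $\pi$ *ends in* $q$ if some process is in $q$ in its last configuration.

**Local Languages.** Let $\mathcal L(A^n)$ be the set of computations of $A^n$. A *projection* of a computation to $[1,i]$ keeps processes $1,\dots,i$ and replaces each step of another process by a stuttering step of one of them, at the same time. The set of all such projections, over all $n\ge i$, is $\mathcal L|_{[1,i]}(A^\infty)$.

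**Summary Automaton.** For $q\in Q$, let

$$R(q)=\{d\ge 0 \mid \text{some finite computation } \pi \text{ of some } A^n \text{ ends in } q \text{ and has } \delta(\pi)\le d\}.$$

This set is upward closed. Its infimum is the minimal reachability time $\delta^\infty_{min}(q)$ of [3], and the problem MINREACH asks for these values.

Let $U$ assign an upward closed set of times to each location. The TA $A[U]$ is obtained from $A$ by adding a clock $t$ that is never reset, and replacing each location guard $\gamma\neq\top$ by the condition $t\in U(\gamma)$. This condition reads $t\ge m$ or $t>m$, or it deletes the transition if $U(\gamma)=\emptyset$. The *summary automaton* is

$$\hat A=A[R].$$

When the minima are attained, this is the automaton of [3]. We allow real constants $m$ for now; Section 4 shows that they are integers.

Transitions of $A[U]$ keep the names they have in $A$, and $t$ always equals the current time. Hence:

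> $(\ast)$ The computations of $A[U]^i$ are the sequences of steps of $A^i$, with non-decreasing times, that satisfy (C) and (I) and test each $\gamma$ only at times in $U(\gamma)$.

## 3 Correctness of the Summary Automaton

From now on, let $A\in\mathcal A_\top$. Call a finite computation *parked* if every process is in a guard location in its last configuration. After a parked computation, all processes can wait forever.

**Lemma 1 (Parking).** *Let $\gamma$ be a guard location and $d\in R(\gamma)$. Then some parked computation of duration at most $d$ ends in $\gamma$.*

*Proof.* Take any finite computation of duration at most $d$ that ends in $\gamma$. Remove the processes that are never in a guard location. For every other process, find the last configuration in which it is in a guard location, and delete its steps after that configuration. All remaining steps keep their times and their order.

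Each remaining process performs a prefix of its former steps and then waits in a location without invariant, so (C) and (I) hold. Wherever a process was in a guard location before the change, it is still there afterwards. Hence every remaining step keeps its witness, and the computation still ends in $\gamma$. It is parked by construction. ∎

**Theorem 1 (Summary Automaton).** *For all $A\in\mathcal A_\top$ and $i\ge1$, we have $\mathcal L|_{[1,i]}(A^\infty)=\mathcal L(\hat A^i)$ up to stuttering. Precisely:*

*(a) Every projection to $[1,i]$ of a computation of some $A^n$ is a computation of $\hat A^i$.*

*(b) Every computation $\rho$ of $\hat A^i$, finite or infinite, becomes such a projection after inserting finitely many stuttering steps, each ahead of some step of $\rho$.*

*Proof.* (a) If a step tests $\gamma$ at time $d$, then the prefix before this step ends in $\gamma$, so $d\in R(\gamma)$. Projection preserves (C) and (I), so $(\ast)$ applies.

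(b) For each $\gamma$ tested in $\rho$, let $d_\gamma$ be the time of its first test. By $(\ast)$ we have $d_\gamma\in R(\gamma)$, so Lemma 1 gives a parked computation $\pi_\gamma$ of duration at most $d_\gamma$ that ends in $\gamma$.

Run $\rho$ on processes $1,\dots,i$ and each $\pi_\gamma$ on its own fresh processes. Merge their steps by time, keeping the order within each computation and putting the steps of $\rho$ last among simultaneous ones. All of $\pi_\gamma$ then precedes the first test of $\gamma$ in $\rho$. In particular, we have inserted finitely many steps into $\rho$, each ahead of some step of $\rho$.

Every process takes the same steps at the same times as before. The only additional waiting is done by the processes of each $\pi_\gamma$ after it ends, in locations without invariants. So (C) and (I) hold. For (W), a step of $\pi_\gamma$ keeps its witness, and a step of $\rho$ that tests $\gamma$ is witnessed by the process that $\pi_\gamma$ leaves in $\gamma$. The merged sequence is thus a network computation with the required projection. ∎

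*Remark 1.* In [3] the theorem is written as a plain equality, with the clock $t$ and the inserted stuttering steps tacitly ignored. This reading is necessary. In our example, the single step $\hat q\to w$ at time 2 is a computation of $\hat A$. In a network, another process must enter $a$ first, which leaves a stuttering step in the projection.

**Number of Processes.** The proof of the theorem is complete. The construction in [3] also bounds the size of the network, in line with the cutoff of [9]. Parking recovers this bound too.

**Corollary 1.** *In Theorem 1(b), at most $i+k$ processes are needed.*

*Proof.* Call the processes other than $1,\dots,i$ *helpers*. Consider the network computations that realize $\rho$ as in (b) and in which every helper finally rests in a guard location. We have just built one. Choose one that minimizes the number of helpers plus the number of their steps.

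Suppose that two helpers $p,p'$ finally rest in the same location. Name them so that $p'$ moves last, if either moves. After the last step of $p'$ (from the start, if it has none), $p$ can replace it as a witness. So we can stop or remove $p'$ as in Lemma 1, counting only the configurations before its last step (none, if it has no step). This contradicts minimality. Hence the helpers rest in distinct guard locations, and there are at most $k$ of them. ∎

## 4 An Algorithm for Minimum-Time Reachability

To construct $\hat A$ we must compute $R$. We use the classical result that, given a TA with integer constants and a location, it is decidable whether some computation ends in that location ([1]; see [6] for the variant with invariants and clock differences).

For a TA $B$, let $R_B(q)$ be the set of all $d$ such that some finite computation of a single copy of $B$, of duration at most $d$, ends in $q$. The next fact is well known (cf. [7]). We include the standard argument.

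**Lemma 2.** *If $B$ has integer constants, then $R_B(q)$ is $\emptyset$, $[m,\infty)$ or $(m,\infty)$ with $m\in\mathbb N$, and it is computable.*

*Proof.* Let $h$ be an increasing bijection of $\mathbb R_{\ge0}$ with $h(d+1)=h(d)+1$ for all $d$. At any instant of a computation, an atomic constraint amounts to $d\sim d'+c$, where each of $d,d'$ is the current time, the time of a reset, or 0. Such comparisons are preserved by $h$, so applying $h$ to all times maps computations to computations. Any point of an interval $(m,m+1)$, $m\in\mathbb N$, can be sent to any other by such an $h$. Hence the durations of the computations that end in $q$ form a union of integers and intervals $(m,m+1)$. The upward closure of this union has the stated form.

To compute it, first decide whether $q$ is reachable. If so, add a clock $u$ that is never reset and a transition from $q$ to a fresh location. Guard this transition in turn by $u\le0,\ u<1,\ u\le1,\ u<2,\dots$, until the fresh location is reachable. A first success at $u\le m$ gives $[m,\infty)$, and one at $u<m+1$ gives $(m,\infty)$. ∎

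**The Iteration.** We start with all guarded transitions disabled, and feed the times found in each round into the next, in the manner of the Bellman–Ford algorithm:

$$U_0(q)=\emptyset,\qquad U_{j+1}(q)=R_{A[U_j]}(q).$$

By Lemma 2, every $U_j$ is computable and every $A[U_j]$ has integer constants.

**Theorem 2 (MINREACH).** *For $A\in\mathcal A_\top$ with $k$ guard locations, $R=U_{k+1}$. In particular, $\hat A$ has integer constants, and it is computable by reachability queries on single TAs, without building a product.*

*Proof.* First, $U_j(q)\subseteq R(q)$ for all $q$, by induction on $j$. This is clear for $j=0$. If it holds for $j$, then a finite computation of $A[U_j]$ that ends in $q$ is also one of $\hat A$. Theorem 1(b) turns it into a network computation of the same duration that ends in $q$.

For the converse, we prove the following by induction on $j$; the case $j=k+1$ gives $R(q)\subseteq U_{k+1}(q)$.

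> If a finite network computation $\pi$ ends in $q$ and tests fewer than $j$ distinct locations, then $\delta(\pi)\in U_j(q)$.

For $j=0$ there is nothing to prove. Let $\pi$ end in $q$ and test at most $j$ locations, and let $\gamma$ be any of them. The prefix before the first test of $\gamma$ ends in $\gamma$ and tests fewer than $j$ locations, so its duration lies in $U_j(\gamma)$. Since this set is upward closed, $\pi$ tests $\gamma$ only at times in $U_j(\gamma)$. By $(\ast)$, the projection of $\pi$ to a process that ends in $q$ is a computation of $A[U_j]$. Hence $\delta(\pi)\in U_{j+1}(q)$. ∎

*Example 1.* For the automaton of Section 1 we have $k=2$. The first round finds $R(a)=(1,\infty)$, the second finds $R(b)=(3,\infty)$, and the third finds $R(f)=(3,\infty)$. None of these infima is attained.

*Remark 2.* Two devices of [3] that we avoid need correction as stated in its arXiv version.

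- *The order.* Among locations of equal minimal time, [3] lets $q$ precede $q'$ if some computation reaches $q$ first. Take transitions $\hat q\to a$ without guards, $\hat q\to b$ guarded by $a$, $\hat q\to b$ guarded by $x\ge1$, and $\hat q\to f$ guarded by $b$. Both $a$ and $b$ have minimal time 0, and the slow transition lets $b$ precede $a$. For this order, [3, Lemma 1] would have a single process reach $b$ at time 0, which is impossible. Ties must therefore be broken more carefully.
- *The time bound.* By [3, Lemma 3], every finite $\delta^\infty_{min}(q)$ is at most $k+1$ times the largest minimal reachability time when location guards are ignored. Take two transitions $\hat q\to a$, one guarded by $a$ and one by $x\ge1$. The bound is 0, whereas $\delta^\infty_{min}(a)=1$.

As Theorems 1 and 2 show, neither issue affects the truth of the Summary Automaton Theorem or the solvability of MINREACH.

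## 5 Conclusion

A process in a DTN can help others only while it is in a guard location. For $A\in\mathcal A_\top$, it can block time only while it is outside one. Stopping it at its last guard location thus keeps all of its help and removes all of its harm. The guard locations can then be served independently, which gives the Summary Automaton Theorem, and a bounded iteration makes the theorem effective.

We have not compared the running time of this iteration with that of the one-pass algorithm of [3]. Invariants on guard locations lie outside the theorem and need other methods, see [3, Section 4] and [4].
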